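\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\esub}{esub}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sur}{sur}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}

\title{Edge-subgraph posets of dense graphs\\ and homomorphism cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The abstract edge-subgraph poset of a graph $G$ records how many times each
edge-subgraph of $G$ occurs in each other one, without saying which graphs these
are. Thatte showed that Harary's edge reconstruction conjecture holds if and only
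if this poset determines $G$, apart from listed exceptions. He asked for an
unconditional result for dense graphs, as in the theorems of Lov\'asz and M\"uller.

We prove that if $G$ has $n$ vertices and minimum degree at least $n^{19/20}$, and
$n$ is large, then the abstract poset determines $G$, and even determines the graph
represented by each of its elements. We also show that a hypothesis on the number
of edges alone is of a different nature. The analogue of M\"uller's theorem would
imply the whole edge reconstruction conjecture, and the analogue of Lov\'asz's
theorem would imply it for all graphs of chromatic number at least 4.

Thatte conjectured that a permutation of the unlabelled graphs that preserves all
homomorphism counts is the identity, and derived this from the edge reconstruction
conjecture. We prove his conjecture unconditionally, in a stronger finite form: for
every large $n$, the statement already holds for the graphs with at most $n$ vertices.
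\end{abstract}

\section{Introduction}

All graphs in this paper are finite, simple and undirected. Harary's edge
reconstruction conjecture \cite{harary} asserts that a graph with at least four
edges is determined by its edge-deck, the multiset of its unlabelled edge-deleted
subgraphs. Lov\'asz \cite{lovasz72} proved it for graphs with $n$ vertices and more
than $\frac12\binom n2$ edges, and M\"uller \cite{muller77} for graphs with $m$
edges where $2^{m-1}>n!$. See \cite{bondy} for a survey.

These proofs use the isomorphism types of the cards. Thatte \cite{thatte} asked what
remains true when the types of all subgraphs are hidden, and only the numbers
relating them are given. We answer this for graphs of large minimum degree. The
conjectures of Harary and Ulam are not settled here.

\subsection{Notation}

We write $\nu(G)$ and $\epsilon(G)$ for the numbers of vertices and edges of $G$,
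$N(v)$ and $d(v)$ for the neighbourhood and degree of a vertex, and $G+H$ for a
disjoint union. For $E\subseteq E(G)$, the \emph{edge-subgraph} $G[E]$ consists of
the edges in $E$ and their ends. For $U\subseteq V(G)$, the induced subgraph on $U$
is $G[U]$. The numbers of subgraphs, induced subgraphs and edge-subgraphs of $G$
isomorphic to $F$ are $\sub(F,G)$, $\ind(F,G)$ and $\esub(F,G)$. The number of
homomorphisms from $F$ to $G$ is $\hom(F,G)$.

An \emph{embedding} of $F$ in $G$ is an isomorphism from $F$ to an induced subgraph
of $G$. We use the same letter for a graph and its isomorphism class. Logarithms
are to base 2.

\subsection{The edge-subgraph poset}

\begin{defn}[\cite{thatte}]
Let $\Q(G)$ be the set of unlabelled edge-subgraphs of $G$ with at least one edge,
ordered by containment and weighted by $\esub$. An \emph{isomorphism}
$\varphi\colon\Q(G)\to\Q(H)$ is a bijection such that
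\[
\esub(\varphi(F),\varphi(L))=\esub(F,L)\qquad\text{for all }F,L\in\Q(G).
\]
The graph $G$ is \emph{$Q$-reconstructible} if every $H$ that admits such an
isomorphism is isomorphic to $G$ up to isolated vertices.
\end{defn}

Theorem 5.1 of \cite{thatte} lists graphs that are not $Q$-reconstructible, and
shows that the list is complete if and only if the edge reconstruction conjecture
holds. Unconditional results are given there for forests and for some small or
special graphs. Gon\c{c}alves and Thatte \cite{gt} later related this poset to the
poset of induced subgraphs.

The obstacle to an unconditional theorem for dense graphs is that a dense graph has
many sparse subgraphs, to which the theorems of Lov\'asz and M\"uller do not apply.
If two of these formed a counterexample to Harary's conjecture, then an isomorphism
of posets might exchange them, and the error might spread upwards. Our main theorem
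excludes this.

\begin{thm}\label{thm-main}
There is an integer $n_0$ with the following property. Let $G$ be a graph with
$n\ge n_0$ vertices and minimum degree at least $n^{19/20}$, and let $H$ be any
graph. Then every isomorphism $\varphi\colon\Q(G)\to\Q(H)$ satisfies $\varphi(F)=F$
for all $F\in\Q(G)$. In particular, $G$ is $Q$-reconstructible.
\end{thm}

Problem 5.14 of \cite{thatte} asks for $Q$-reconstructibility under Lov\'asz's bound
on the number of edges. We do not prove that statement. The next theorem shows that
any proof of it would also prove Harary's conjecture for all graphs of chromatic
number at least 4. Its first part solves Problem 5.15 of \cite{thatte}, apart from
the exact edge density suggested there.

\begin{thm}\label{thm-edges}
Suppose that the edge reconstruction conjecture is false.
\begin{enumerate}
\item Infinitely many graphs $G$ with $2^{\epsilon(G)-1}>\nu(G)!$ are not
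$Q$-reconstructible.
\item If some counterexample has chromatic number $r+1\ge3$, then there are
arbitrarily large graphs $G$ with $\epsilon(G)=(1-\frac1r+o(1))\binom{\nu(G)}2$ that
are not $Q$-reconstructible.
\end{enumerate}
\end{thm}\subsection{Homomorphism cancellation}

Lov\'asz \cite{lovasz71} proved that $G$ is determined by the numbers $\hom(G,F)$,
and also by the numbers $\hom(F,G)$, as $F$ runs over all graphs. Thatte conjectured
that the matrix of homomorphism counts determines the graphs that index it even when
these are all hidden. He showed that Harary's conjecture implies this
\cite[Conjecture 6.2, Proposition 6.4]{thatte}. Let $\G_n$ be the set of unlabelled
graphs with at most $n$ vertices, including the graph with no vertices.

\begin{thm}\label{thm-hom}
Let $n\ge n_0$, and let $\pi$ be a permutation of $\G_n$ such that
$\hom(\pi(F),\pi(G))=\hom(F,G)$ for all $F,G\in\G_n$. Then $\pi$ is the identity.
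\end{thm}

\begin{cor}[Conjectures 6.2 and 6.5 of \cite{thatte}]\label{cor-hom}
A permutation of all unlabelled graphs that preserves homomorphism counts is the
identity. A permutation of all labelled graphs that preserves homomorphism counts
maps each graph to an isomorphic graph.
\end{cor}

\begin{rem}
Theorem~\ref{thm-hom} lies close to Ulam's conjecture. If two graphs on $n\ge3$
vertices have the same vertex-deck, then transposing them preserves $\ind$ on
$\G_n$, by Kelly's lemma. So the same theorem for $\ind$, with complementation as
the only exception, would imply Ulam's conjecture for large graphs.
\end{rem}

\subsection{Method and earlier ideas}

Suppose that $\varphi$ moves a subgraph $F$ of $G$. We look for a set $X$ of further
edges of $G$ such that $\varphi$ fixes every graph formed by $X$ and a subset of
$E(F)$. Inclusion--exclusion then shows that $\varphi$ fixes $F$. If $F$ is small,
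then $X$ consists of pendant edges (Section~\ref{sec-small}). If $F$ is large, it may
span $G$, and we choose $X$ at random (Section~\ref{sec-anchor}). The difficulty is
that one $X$ must work for all $2^{\epsilon(F)}$ subsets of $E(F)$, and that some
vertices may have no edges outside $F$.

Inclusion--exclusion over edge sets is the tool of \cite{lovasz72,muller77}. The idea
of naming vertices by their neighbours in a small, uniquely placed subgraph comes
from work on random graphs \cite{bes,bollobas,muller76}; Farhadian \cite{farhadian}
calls such subgraphs anchors. Attaching gadgets in order to name vertices is used in
definability theorems for orderings of all finite graphs \cite{rt,wires}, which are
close in spirit to Corollary~\ref{cor-hom}. In Theorems~\ref{thm-main}
and~\ref{thm-hom} there may be no vertices left for gadgets.

\section{Small subgraphs}\label{sec-small}

In this section $G$ has $n$ vertices and minimum degree at least $n^{19/20}$, where
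$n$ is large, and $\varphi\colon\Q(G)\to\Q(H)$ is an isomorphism. Call
$F\in\Q(G)$ \emph{fixed} if $\varphi(F)=F$. Call a graph $P$ without isolated
vertices \emph{conserved} if
\[
\esub(P,\varphi(L))=\esub(P,L)\qquad\text{for all }L\in\Q(G).
\]
Fixed graphs are conserved, and so are graphs that belong to neither $\Q(G)$ nor
$\Q(H)$. The least element $K_2$ is fixed, so $\varphi$ preserves the number of edges.

\begin{lem}\label{lem-ie}
Let $F$ be an edge-subgraph of $G$ with $m\ge1$ edges, and let
$X\subseteq E(G)\setminus E(F)$ be nonempty. If $G[X\cup A]$ is fixed for every
$A\subseteq E(F)$, then $F$ is fixed.
\end{lem}

\begin{proof}
Let $P$ be a graph with $m$ edges and no isolated vertices. The sum
\[
\sum_{A\subseteq E(F)}(-1)^{m-|A|}\esub(P,G[X\cup A])
\]
counts the copies of $P$ in $G[X\cup E(F)]$ that contain every edge of $F$. So it is
$1$ if $P\cong F$, and $0$ otherwise. Since each $G[X\cup A]$ is fixed, the sums for
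$P=F$ and $P=\varphi(F)$ agree term by term.
\end{proof}

For $a,b\ge1$, the \emph{double star} $S_{a,b}$ is an edge with $a$ pendant edges
attached at one end and $b$ at the other.

\begin{lem}\label{lem-stars}
For every $L\in\Q(G)$, the graphs $L$ and $\varphi(L)$ have the same degree sequence.
All double stars are conserved.
\end{lem}

\begin{proof}
The map $\varphi$ either fixes or exchanges $K_{1,2}$ and $2K_2$. Suppose that it
exchanges them. The graph $K_{1,2}+3K_2$ belongs to $\Q(G)$, and its image has five
edges, of which exactly one pair $e,f$ is disjoint. Deleting $e$ or $f$ leaves four
pairwise adjacent edges, hence a star. These two stars share three edges, so they
have the same centre. This centre lies on both $e$ and $f$, a contradiction.

Thus $\varphi$ preserves the number of pairs of adjacent edges. For $j\ne3$, the star
$K_{1,j}$ is the only graph without isolated vertices that has $j$ edges, all
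pairwise adjacent. So it is either fixed or in neither poset. The image of $K_{1,3}$
lies in the fixed graph $K_{1,4}$, so $K_{1,3}$ is fixed as well. Hence $\varphi$
preserves $\sum_v\binom{d(v)}j$ for every $j\ge1$. These numbers determine the degree
sequence of a graph without isolated vertices.

A graph with the degree sequence of $S_{a,b}$ has $a+b$ leaves and two other
vertices, of degrees $a+1$ and $b+1$. These two are adjacent, as otherwise $a+b+2$
leaves would be needed. So the graph is $S_{a,b}$. Therefore $S_{a,b}$ is either
fixed or in neither poset.
\end{proof}

\begin{lem}\label{lem-small}
If $F\in\Q(G)$ has $k$ vertices and $2k^3\le n^{19/20}$, then $F$ is fixed.
\end{lem}

\begin{proof}
Take a copy of $F$ in $G$, with vertices $v_1,\dots,v_k$. Let $X$ consist of $2ki$
edges of $G$ at $v_i$, for each $i$, such that the other ends of all these edges are
distinct and outside $V(F)$. This is possible because $k^2(k+1)+k\le2k^3$. Let
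$A\subseteq E(F)$ and $L=G[X\cup A]$. By Lemma~\ref{lem-ie}, it suffices to show that
$L$ is fixed.

In $L$, the degree $d_i$ of $v_i$ lies in $[2ki,2ki+k-1]$, and all other vertices are
leaves. By Lemma~\ref{lem-stars}, the graph $\varphi(L)$ has the same degrees. We
call its vertex of degree $d_i$ also $v_i$.

For any graph, consider the polynomial
\[
p(x,y)=\sum_{(v,w)}x^{d(v)-1-c(v,w)}\,y^{d(w)-1-c(v,w)}\,(x+y-1)^{c(v,w)},
\]
where $(v,w)$ runs over ordered pairs of adjacent vertices and
$c(v,w)=|N(v)\cap N(w)|$. The coefficient of $x^ay^b$ in $p(1+x,1+y)$ counts the
choices of $(v,w)$ together with disjoint subsets of $N(v)\setminus\{w\}$ and
$N(w)\setminus\{v\}$ of sizes $a$ and $b$. If $a,b\ge1$, it is the number of copies
of $S_{a,b}$, doubled when $a=b$. If $ab=0$, it is a function of the degree sequence.
So $L$ and $\varphi(L)$ have the same polynomial $p$.

In both graphs $c(v,w)\le k-2$, since a common neighbour is not a leaf. Consider the
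term of $(v,w)$. If $v=v_i$, then all its exponents of $x$ lie in
$I_i=[d_i-k+1,d_i-1]$, and if $v$ is a leaf, then they are $0$. The same holds for
$w$ and $y$. The intervals $I_i$ are pairwise disjoint and do not contain $0$. Hence
$v_i$ and $v_j$ are adjacent if and only if $p$ has a monomial with exponents in
$I_i\times I_j$.

So $L$ and $\varphi(L)$ induce the same graph on $v_1,\dots,v_k$. Each $v_i$ then has
the same number of adjacent leaves in both graphs, and this accounts for all the
leaves. Thus $\varphi(L)\cong L$.
\end{proof}

\section{Anchors}\label{sec-anchor}

We say that a graph $L$ is \emph{$t$-determined} if $L'\cong L$ for every graph $L'$
such that $\ind(P,L')=\ind(P,L)$ for all $P$ with at most $t$ vertices.

A set $U\subseteq V(L)$ is an \emph{anchor} if the identity is the only embedding of
$L[U]$ in $L$. The \emph{type} of a vertex $x\notin U$ is $N(x)\cap U$.

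\begin{lem}\label{lem-criterion}
Let $U$ be an anchor of $L$, and let $Z$ be the set of vertices outside $U$ that
share their type with another vertex outside $U$. Then $L$ is
$(|U|+|Z|^2+2)$-determined.
\end{lem}

\begin{proof}
For each pair of vertices of $Z$, choose a vertex outside $U\cup Z$ that is adjacent
to exactly one of them, if there is such a vertex. Let $Y$ be the set of chosen
vertices, and let $W=U\cup Y\cup Z$. Then $|W|\le|U|+|Z|^2$.

Let $L'$ be as in the definition. Every graph with at most $|W|+2$ vertices has
equally many embeddings in $L$ and in $L'$. In particular $L[U]$ has exactly one
embedding in $L'$, and we identify $U$ with its image. Now every embedding, in $L$ or
$L'$, of a graph that contains $L[U]$ as an induced subgraph fixes $U$ pointwise.
Counting embeddings of the extensions of $L[U]$ by one vertex shows that each type
occurs equally often in $L$ and $L'$.

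Take an embedding of $L[W]$ in $L'$. It preserves types, so it extends to a bijection
$\psi\colon V(L)\to V(L')$ that preserves types. We show that $\psi$ preserves
adjacency and non-adjacency. This is clear for pairs that lie in $W$ or meet $U$. Two
cases remain.

Suppose that $x,y\notin U\cup Z$. The graph $L[U\cup\{x,y\}]$ has an embedding in
$L'$. It agrees with $\psi$, because the types of $x$ and $y$ are unique.

Suppose that $x\notin W$ and $y\in Z$. Let $Z_y$ be the set of vertices of $Z$ that
have the same neighbours in $U\cup Y$ as $y$. By the choice of $Y$, the vertex $x$ is
adjacent to all of $Z_y$ or to none of it. So $L[U\cup Y\cup\{x,y\}]$ has $|Z_y|$
embeddings in $L$. Each of its embeddings in $L'$ agrees with $\psi$ on
$U\cup Y\cup\{x\}$ and maps $y$ into $\psi(Z_y)$. There are $|Z_y|$ of them, so one
maps $y$ to $\psi(y)$.
\end{proof}

In the next lemma we put
\[
\delta=n^{-1/20},\qquad u=\delta^{-3}\log^2n .
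\]

\begin{lem}\label{lem-random}
Let $n$ be large, and let $G$ be a graph with $n$ vertices and minimum degree at
least $\delta n$. Let $F$ be an edge-subgraph of $G$ with at most $n\log n$ edges.
Then there is a nonempty set $X\subseteq E(G)\setminus E(F)$ such that, for every
$A\subseteq E(F)$, the graph $L_A=(V(G),X\cup A)$ is $3u$-determined.
\end{lem}

\begin{proof}
Let $G_0$ be obtained from $G$ by deleting the edges of $F$. Call a vertex
\emph{heavy} if it lies on more than $\delta n/4$ edges of $F$, and \emph{light}
otherwise. There are at most $8\delta^{-1}\log n$ heavy vertices. Each light vertex
has degree at least $3\delta n/4$ in $G_0$.

Put each edge of $G_0$ in $X$ according to an independent fair coin. We prove that
two properties hold with probability $1-o(1)$.

\medskip\noindent\emph{Claim 1.} For every $A\subseteq E(F)$ and all distinct light
vertices $v,w$, we have $|N(v)\mathbin\triangle N(w)|\ge\delta n/5$ in $L_A$.

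\smallskip\noindent\emph{Proof.} There are at least $\delta n/2-1$ vertices $x\ne w$
with $vx\in E(G_0)$ and $wx\notin E(F)$. Whether such a vertex lies in
$N(v)\mathbin\triangle N(w)$ does not depend on $A$. Given the coins of the edges at
$w$, these events are independent and have probability $1/2$. By Chernoff's bound,
the claim fails for $v,w$ with probability $e^{-\Omega(\delta n)}$. There are fewer
than $n^2$ pairs. $\square$

\medskip
Call a nonempty set $U\subseteq V(G)$ \emph{thick} if $|U|\le2u$ and $G_0[U]$ has
minimum degree at least $\delta u/4$. This notion does not depend on $X$ or $A$. A
thick set $U$ is \emph{bad for $A$} if some embedding of $L_A[U]$ in $L_A$ moves at
least $\delta u/100$ vertices. Let $q=\lceil\delta n/(100u)\rceil$.

\medskip\noindent\emph{Claim 2.} There is no $A\subseteq E(F)$ with $q$ pairwise
disjoint bad sets.

\smallskip\noindent\emph{Proof.} Fix $A$, pairwise disjoint thick sets
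$U_1,\dots,U_q$, and injections $\psi_i\colon U_i\to V(G)$, each of which moves at
least $\delta u/100$ vertices. The number of such choices is at most
\[
2^{n\log n}(q+1)^n\,n^n=2^{O(n\log n)}.
\]

At least $\delta^2u^2/800$ edges of $G_0[U_i]$ have an end that is moved by $\psi_i$.
Those that $\psi_i$ maps to themselves form a matching, so there are at most $u$ of
them. Hence the number $M$ of edges $e$ that lie in some $G_0[U_i]$ and satisfy
$\psi_i(e)\ne e$ is at least
\[
q\left(\frac{\delta^2u^2}{800}-u\right)=\Omega(\delta^3nu)=\Omega(n\log^2n).
\]

Suppose that every $\psi_i$ is an embedding. Then each of these edges $e$ belongs to
$L_A$ if and only if the pair $\psi_i(e)$ does. This is an affine equation over
$\mathbb F_2$. It equates the coin of $e$ either to a different coin or, when
$\psi_i(e)\notin E(G_0)$, to a constant. Each equation involves at most two coins,
and at least $M$ coins occur in the system. So its linear part has rank at least
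$M/2$, and the system holds with probability at most
$2^{-M/2}=2^{-\Omega(n\log^2n)}$. A union bound proves the claim. $\square$

\medskip
Fix $X$ for which both claims hold. It is nonempty, by Claim 1 with $A=\emptyset$.
Now fix any $A\subseteq E(F)$. We find an anchor in $L=L_A$, which will depend on
$A$. Neighbourhoods below are taken in $L$ unless $G_0$ is mentioned.

Let $Z_0$ consist of the heavy vertices, together with the light vertices $v$ such
that $|N(v)\mathbin\triangle N(w)|<\delta n/10$ for some heavy $w$. By Claim 1 and
the triangle inequality, each heavy vertex contributes at most one light vertex.
Thus $|Z_0|\le16\delta^{-1}\log n$, and
\begin{equation}\label{eq-far}
|N(v)\mathbin\triangle N(w)|\ge\delta n/10\qquad\text{whenever }v\notin Z_0
\text{ and }w\ne v.
\end{equation}

Take a maximal family of pairwise disjoint sets that are bad for $A$. By Claim 2, it
covers at most $2u(q-1)\le\delta n/50$ vertices. Let $B$ be the union of this family
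and $Z_0$, so that $|B|\le\delta n/40$. Choose $U$ by taking each vertex outside $B$
independently with probability $u/n$. With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item[(a)] $|U|\le2u$.
\item[(b)] Every light vertex has at least $\delta u/4$ neighbours in $U$ in the
graph $G_0$.
\item[(c)] If $v\notin Z_0$ and $w\ne v$, then at least $\delta u/20$ vertices of
$U\setminus\{v,w\}$ are adjacent to exactly one of $v$ and $w$.
\end{enumerate}
Indeed, the three expectations are at most $u$, at least $29\delta u/40$, and, by
\eqref{eq-far}, at least $(3/40-o(1))\delta u$. Chernoff's bound and a union bound
apply because $\delta u\ge\log^2n$. Fix such a set $U$.

All vertices of $U$ are light, so $U$ is thick by (a) and (b). It is disjoint from
our maximal family, so it is not bad. Let $\psi$ be an embedding of $L[U]$ in $L$.
It moves fewer than $\delta u/100$ vertices. If it moves $v$, then $v$ and $\psi(v)$
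have the same neighbours among the vertices that $\psi$ fixes. This contradicts (c).
Hence $U$ is an anchor.

By (c), every vertex that shares its type with another lies in $Z_0$. For large $n$,
\[
|U|+|Z_0|^2+2\le2u+256\,\delta^{-2}\log^2n+2\le3u .
\]
Lemma~\ref{lem-criterion} now shows that $L$ is $3u$-determined.
\end{proof}

\section{Edge-subgraph posets and edge reconstruction}

We use M\"uller's theorem \cite{muller77} in the following form. If two
non-isomorphic graphs with $k$ vertices and $m$ edges have the same edge-deck, then
$2^{m-1}\le k!$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that some $F\in\Q(G)$ is not fixed, and choose $F$ with as few edges as
possible, say $m$. All elements of $\Q(G)$ with fewer than $m$ edges are fixed. As
$\varphi$ is a bijection that preserves the number of edges, these are also the
elements of $\Q(H)$ with fewer than $m$ edges. So every graph with fewer than $m$
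edges and no isolated vertices is conserved.

By Lemma~\ref{lem-small}, we have $2\nu(F)^3>n^{19/20}$. Since $\nu(F)\le2m$, this
gives
\begin{equation}\label{eq-lower}
m>\tfrac14\,n^{19/60}.
\end{equation}

By Lemma~\ref{lem-stars}, the graphs $F$ and $\varphi(F)$ have the same number of
vertices. They contain each edge-subgraph with $m-1$ edges equally often, so they
have the same edge-deck. M\"uller's theorem gives $m\le1+\log n!\le n\log n$. Hence
Lemma~\ref{lem-random} applies to a copy of $F$ in $G$. Let $X$ be the set that it
provides.

Let $A\subseteq E(F)$ and $L=G[X\cup A]$. The graphs $L$ and $\varphi(L)$ have the
same number of vertices. Add isolated vertices to both until they have $n$ vertices.
The first becomes $L_A$; call the second $L'$. In a graph with $n$ vertices, the
numbers of induced subgraphs with at most $3u$ vertices are determined, through
inclusion--exclusion, by the numbers of edge-subgraphs with at most $3u$ vertices.
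Such an edge-subgraph has at most
\[
5u^2=5\,n^{18/60}\log^4n
\]
edges. By \eqref{eq-lower}, this is less than $m$ when $n$ is large, so these
edge-subgraphs are conserved. Since $L_A$ is $3u$-determined, we get $L'\cong L_A$.
Thus $L$ is fixed.

This holds for every $A$, so Lemma~\ref{lem-ie} shows that $F$ is fixed, a
contradiction. Finally, the greatest element of $\Q(G)$ is $G$, and that of $\Q(H)$
is $H$ without its isolated vertices. So these two graphs are isomorphic.
\end{proof}

For Theorem~\ref{thm-edges} we need some standard facts; see \cite{bondy}. Suppose
that $F$ and $F'$ are non-isomorphic graphs with $m\ge4$ edges and the same
edge-deck. They have equally many isolated vertices, which we delete. Then both are
connected, neither is a tree, and they have the same chromatic number. By the edge
version of Kelly's lemma, $\esub(P,F)=\esub(P,F')$ whenever $\epsilon(P)<m$.

\begin{lem}\label{lem-lift}
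Let $F$ and $F'$ be as above, and let $X$ be a graph without isolated vertices that
contains neither of them as a subgraph. Then $\Q(X+F)$ and $\Q(X+F')$ are isomorphic.
Hence $X+F$ is not $Q$-reconstructible.
\end{lem}

\begin{proof}
By Kelly's lemma, there is a bijection $\beta$ from the subsets of $E(F)$ to the
subsets of $E(F')$ such that $\beta(E(F))=E(F')$, and $F'[\beta(E)]\cong F[E]$ for
all proper subsets $E$. Extend it to the edge sets of $X+F$ by leaving the edges of
$X$ unchanged.

Since $F$ and $F'$ are connected, $X+F$ contains exactly one copy of $F$ and none of
$F'$, and the reverse holds for $X+F'$. So $\beta$ induces a bijection
$\varphi\colon\Q(X+F)\to\Q(X+F')$. It replaces a component $F$ by $F'$, and it fixes
every graph that has no such component.

Let $L\in\Q(X+F)$. If $L$ contains $F$, then $\beta$ restricts to a bijection between
the edge sets of $L$ and those of $\varphi(L)$, and this bijection induces $\varphi$.
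Otherwise $\varphi$ fixes $L$ and all its edge-subgraphs. In both cases
$\esub(\varphi(P),\varphi(L))=\esub(P,L)$ for all $P\in\Q(X+F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-edges}]
Take a counterexample $F,F'$ as above. By a theorem of Erd\H os \cite{erdos}, there
are $c>0$ and arbitrarily large graphs $X$, without isolated vertices, that have
girth greater than $\nu(F)+\nu(F')$ and at least $\nu(X)^{1+c}$ edges. They contain
neither $F$ nor $F'$, since these have cycles. When $X$ is large, $G=X+F$ satisfies
$2^{\epsilon(G)-1}>\nu(G)!$. Lemma~\ref{lem-lift} gives the first part.

If $F$ and $F'$ have chromatic number $r+1$, take $X$ to be a large complete
$r$-partite graph with equal parts. This gives the second part.
\end{proof}

When $r\ge3$, the large graphs in the second part have more than
$\frac12\binom{\nu(G)}2$ edges. This justifies our remark on Problem 5.14 of
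\cite{thatte}.

\section{Homomorphism cancellation}

\begin{proof}[Proof of Theorem~\ref{thm-hom}]
The first claim below is part of Lemma 6.3 of \cite{thatte}. The second uses
Lov\'asz's factorisation of the matrix of homomorphism counts.

\medskip\noindent\emph{Claim 1.} The permutation $\pi$ preserves $\nu$ and $\epsilon$.

\smallskip\noindent\emph{Proof.} The graph with no vertices is the only $F$ with
$\hom(F,G)=1$ for all $G$, so it is fixed by $\pi$. Among the other graphs, $K_1$ is
the only $G$ with $\hom(F,G)\le1$ for all $F$, so it is fixed too. Hence
$\nu(G)=\hom(K_1,G)$ is preserved. Next, $K_2$ is the only graph on two vertices that
has no homomorphism to $K_1$. So it is fixed, and $2\epsilon(G)=\hom(K_2,G)$ is
preserved. $\square$

\medskip\noindent\emph{Claim 2.} For all $F,G\in\G_n$, we have
$\sub(\pi(F),\pi(G))=\sub(F,G)$.

\smallskip\noindent\emph{Proof.} Let $\sur(F,P)$ be the number of homomorphisms from
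$F$ to $P$ that are onto both the vertices and the edges. Grouping homomorphisms by
their images gives
\[
\hom(F,G)=\sum_{P\in\G_n}\sur(F,P)\sub(P,G).
\]
List $\G_n$ in order of nondecreasing $\nu+\epsilon$. The matrix $S$ of the numbers
$\sur(F,P)$ is lower triangular with positive diagonal. The matrix $T$ of the numbers
$\sub(P,G)$ is upper triangular with unit diagonal. In both matrices, nonzero entries
off the diagonal occur only between graphs with different values of $\nu+\epsilon$.

Apply $\pi$ to the rows and columns of $S$ and $T$, obtaining $S'$ and $T'$. By
Claim 1, they are triangular in the same way, and by hypothesis $S'T'=ST$. Thus
$S^{-1}S'=T(T')^{-1}$ is both lower triangular and upper triangular with unit
diagonal. So it is the identity matrix, and $T'=T$. $\square$

\medskip
Deleting isolated vertices identifies the graphs that have exactly $n$ vertices and
at least one edge with the elements of $\Q(K_n)$. It turns $\sub$ into $\esub$. By the
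two claims, $\pi$ induces an isomorphism from $\Q(K_n)$ to itself. By
Theorem~\ref{thm-main} and Claim 1, it fixes every graph with exactly $n$ vertices.

Let $F\in\G_n$, and let $L=F+(n-\nu(F))K_1$. Then $\sub(\pi(F),L)=\sub(F,L)>0$. A copy
of $\pi(F)$ in $L$ has $\epsilon(F)$ edges, so it contains every edge of $L$. It also
has $\nu(F)$ vertices. Hence $\pi(F)=F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-hom}]
The proof of Claim 1 applies to a permutation of all unlabelled graphs that preserves
$\hom$. So such a permutation restricts to every $\G_n$, and Theorem~\ref{thm-hom}
shows that it is the identity.

Now let $\pi$ be a permutation of the labelled graphs that preserves $\hom$. By
Lov\'asz's theorem \cite{lovasz71}, we have $G\cong G'$ if and only if
$\hom(G,F)=\hom(G',F)$ for all $F$. Since $\pi$ is onto, this holds if and only if
$\pi(G)\cong\pi(G')$. So $\pi$ induces a permutation of the unlabelled graphs that
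preserves $\hom$, and the first part applies.
\end{proof}

We have not tried to optimise the exponent $19/20$, and we leave two questions.

\begin{problem}
Is there a constant $C$ such that every large graph with $n$ vertices and minimum
degree at least $C\log n$ is $Q$-reconstructible?
\end{problem}

\begin{problem}
Does Theorem~\ref{thm-hom} hold for every $n$?
\end{problem}

\end{document}
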